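\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Transformations of MOT via six points]{Monotonicity Preserving
Transformations of MOT via Six Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huesmann and Stebegg \cite{HuSt} classified the monotonicity preserving
transformations of the martingale optimal transport problem (MOT). In this
article we derive their classification from a counting argument: if the
difference of two competitors has six atoms, then these form a $2\times3$ grid.
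Hence the inverse of such a transformation maps grids to grids, and its form
can be read off from the row and column sums. The proof is elementary and needs
no regularity. It also recovers an additive constant which is missing from the
original statement.
\end{abstract}

\maketitle

\section{Introduction}

The martingale optimal transport problem (MOT) asks for the smallest value of
$\int c\,d\pi$, where $c$ is a cost function and $\pi$ ranges over the laws of
one-step real martingales with prescribed marginals. By \cite{BeJu}, its
optimizers live on \emph{$c$-monotone} sets: on such a set no finitely supported
measure can be made cheaper by passing to a \emph{competitor}, a measure with
the same marginals and the same conditional barycenters. A change of variables
which respects competitors therefore carries information from one cost function
to another.

The changes of variables considered in \cite{HuSt} are as follows. Let
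$I,J,I',J'$ be intervals with nonempty interior. A bijection
$T:I\times J\to I'\times J'$ and a weight $h:I\times J\to(0,\infty)$ act on
measures and on costs by
\begin{equation}\label{eq:tau}
\tau(\pi):=T_*(h\pi),\qquad c':=(c/h)\circ T^{-1}.
\end{equation}
The pair $(T,h)$ is \emph{monotonicity preserving} if $\tau^{-1}$ sends
competitors to competitors (see Definition \ref{def:trafo}). Our aim is a short
proof of the main result of \cite{HuSt}:

\begin{theorem}\label{thm:main}
Let $(T,h)$ be monotonicity preserving and write $T=(s,t)$. Then $s$ is a
function of $x$ alone, while $t$ and $h$ are functions of $y$ alone. Moreover,
\begin{enumerate}[(1)]
\item either $h$ is constant and $t$ is affine;
\item or there are $b,d\in\R$ and $a,\kappa\neq0$ such that
\[h(y)=\kappa(y-b),\qquad t(y)=\frac{a}{y-b}+d.\]
\end{enumerate}
\end{theorem}

In \cite[Theorem 1.1]{HuSt} the second case is printed without the constant $d$.
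That form is obtained from ours by translating $J'$. Without this normalization
it is false, as Example \ref{ex:d} shows. In fact, the conclusion of Theorem
\ref{thm:main} cannot be strengthened, since every pair of the stated form is
monotonicity preserving (Proposition \ref{prop:converse}).

The description of the martingale preserving transformations in
\cite[Theorem 1.2]{HuSt} follows in a few lines, with the same additive constant:

\begin{theorem}\label{thm:mart}
Let $(T,h)$ be monotonicity preserving. Then $\tau$ maps martingale measures to
martingale measures if and only if $s=t$ on $I\cap J$. In that case, a martingale
probability with mean $\bar y$ is mapped to a measure of mass $h(\bar y)$.
\end{theorem}

For $I\subseteq J$ this leaves, up to affine changes of coordinates and a constant
factor in $h$, only the identity and the change of numeraire
$T(x,y)=(1/x,1/y)$, $h(y)=y$.

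\subsection{Related literature}
MOT goes back to \cite{BeHePe}, and the method of competitors to \cite{BeJu}. The
change of numeraire was applied to MOT in \cite{CaLaMa} and to weak martingale
transport in \cite{BePaRi}. A related classification problem, for maps
preserving the absence of arbitrage, is studied in \cite{DeFeGo}.

The only earlier proof of Theorem \ref{thm:main} known to us is that of
\cite{HuSt}, which we quote throughout in its arXiv version. It works with the
functions that have equal integrals against competitors. These are first
characterized, then various dependencies of $T^{-1}$ on $x$ and $y$ are excluded,
and finally the coefficients of rational functions are compared. This takes four
lemmas, a proposition and an appendix, none of which is used here. We do borrow
two ideas from \cite{HuSt}: to work with $T^{-1}$, and to test with the measures
\eqref{eq:m} below. What we add is that these measures can be recognized by the
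number of their atoms, which $\tau^{-1}$ does not change. The count itself is
standard in coding theory, where it gives the minimum distance of a product code
and the shape of its lightest words; see \cite[Chapter 18]{MaSl} and
\cite[Section III]{ElGa}, which reports on results of Tolhuizen.

\subsection{Outline}
Section \ref{sec:prel} contains the definitions. Theorem \ref{thm:main} is proved
in Section \ref{sec:proof}. The rest of Section \ref{sec:trafo} is not needed for
that proof. It treats the converse, the relation to $c$-monotone sets, and
Theorem \ref{thm:mart}.

\section{Preliminaries}\label{sec:prel}

We consider finite measures $\alpha$ on $\R^2$ with $\int|y|\,d\alpha<\infty$ and
write $(\alpha_x)_x$ for a disintegration with respect to the first marginal. If
$\int y\,\alpha_x(dy)=x$ for almost every $x$, then $\alpha$ is a \emph{martingale
measure}. Two measures $\alpha,\beta$ are \emph{competitors} if their marginals
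agree and $\int y\,\alpha_x(dy)=\int y\,\beta_x(dy)$ for almost every $x$. A set
$\Xi$ is \emph{$c$-monotone} if $\int c\,d\alpha\le\int c\,d\beta$ whenever
$\alpha$ has finite support in $\Xi$ and $\beta$ is a competitor of $\alpha$.

Call a finitely supported signed measure $m$, with masses $m(x,y)$,
\emph{balanced} if
\begin{align}
\sum_x m(x,y)&=0\quad\text{for every }y,\tag{R}\label{eq:R}\\
\sum_y m(x,y)=\sum_y y\,m(x,y)&=0\quad\text{for every }x.\tag{C}\label{eq:C}
\end{align}
Thus finitely supported $\alpha$ and $\beta$ are competitors exactly when
$\alpha-\beta$ is balanced.

Given $(T,h)$, put $\tilde T=(\tilde s,\tilde t):=T^{-1}$ and
$\tilde h:=1/(h\circ\tilde T)$. On finitely supported signed measures, the map
$\tau$ from \eqref{eq:tau} is a linear bijection with
\begin{equation}\label{eq:inv}
\tau^{-1}(\delta_p)=\tilde h(p)\,\delta_{\tilde T(p)},\qquad p\in I'\times J'.
\end{equation}

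\begin{definition}\label{def:trafo}
The pair $(T,h)$ is \emph{monotonicity preserving} if $\tau^{-1}$ maps finitely
supported competitors on $I'\times J'$ to competitors. Equivalently (write
$m=m^+-m^-$), $\tau^{-1}$ maps balanced measures on $I'\times J'$ to balanced
measures.
\end{definition}

In \cite[Definitions 4.1 and 4.2]{HuSt} this is required of all competitors, so
Theorem \ref{thm:main} applies in particular to the transformations considered
there. Definition \ref{def:trafo} involves no measurability. Only when $\tau$ or
$\tau^{-1}$ is applied to measures of infinite support do we take $T$, $T^{-1}$
and $h$ to be Borel.

\section{Monotone Transformations}\label{sec:trafo}

\subsection{Grids and the Classification}\label{sec:proof}

A \emph{grid} is a set $A\times B\subseteq\R^2$ with $|A|=2$ and $|B|=3$. It has
two \emph{columns} $\{x\}\times B$ and three \emph{rows} $A\times\{y\}$.

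\begin{lemma}\label{lem:grid}
A set of six points is the support of a balanced measure if and only if it is a
grid.
\end{lemma}

\begin{proof}
Let $x_1\neq x_2$ and $y_1<y_2<y_3$, and write $y_2=\lambda y_1+(1-\lambda)y_3$.
The grid $\{x_1,x_2\}\times\{y_1,y_2,y_3\}$ is the support of the balanced measure
\begin{equation}\label{eq:m}
m=(\delta_{x_1}-\delta_{x_2})\otimes\rho,\qquad
\rho:=\lambda\delta_{y_1}-\delta_{y_2}+(1-\lambda)\delta_{y_3}.
\end{equation}

Conversely, consider any balanced measure. By \eqref{eq:R}, a horizontal line
which contains an atom contains at least two. By \eqref{eq:C}, a vertical line
which contains an atom contains at least three, since two opposite nonzero masses
at different heights have nonzero first moment. So six atoms occupy at most three
horizontal and at most two vertical lines, and hence form a grid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
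\emph{Step 1: The variables separate.} By \eqref{eq:inv}, the support of
$\tau^{-1}(m)$ is the image of the support of $m$ under the injective map
$\tilde T$. Lemma \ref{lem:grid} therefore shows that $\tilde T$ maps grids onto
grids.

Let $G\subseteq I'\times J'$ be a grid. Each row and each column of $G$ is the
intersection of $G$ with another grid in $I'\times J'$. Its image is thus an
intersection of two grids, and so a product set contained in $\tilde T(G)$. A
product set of three points in a grid is a column. Hence the two columns of $G$
are mapped onto the two columns of $\tilde T(G)$. The image of a row is then a
product set of two points which meets both columns, that is, a row.

Any two points of $I'\times J'$ on a vertical or horizontal line lie in a common
grid. It follows that $\tilde T(x,y)=(\tilde s(x),\tilde t(y))$. Since $\tilde T$
is bijective, so are $\tilde s$ and $\tilde t$, and $T(x,y)=(s(x),t(y))$ with
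$s=\tilde s^{-1}$ and $t=\tilde t^{-1}$.

\smallskip
\emph{Step 2: Row and column sums.} Take any $m$ on $I'\times J'$ of the form
\eqref{eq:m}. For the balanced measure $\tau^{-1}(m)$, condition \eqref{eq:R} at
$\tilde t(y_j)$ reads $\tilde h(x_1,y_j)=\tilde h(x_2,y_j)$. So $\tilde h$ depends
only on the second variable, and so does $h=1/(\tilde h\circ t)$. Condition
\eqref{eq:C} at $\tilde s(x_1)$ now reads
\[\int\tilde h\,d\rho=\int\tilde h\,\tilde t\,d\rho=0.\]
As $y_1<y_2<y_3$ are arbitrary, this says that $\tilde h$ and $\tilde h\tilde t$
are affine. In other words, there is a $2\times2$ matrix $M$ with
\begin{equation}\label{eq:M}
\tilde h(y')\binom{1}{\tilde t(y')}=M\binom{1}{y'},\qquad y'\in J'.
\end{equation}
The vectors on the left span $\R^2$ because $\tilde t$ is not constant, so $M$ is
invertible. Substituting $y'=t(y)$ gives
\begin{equation}\label{eq:Minv}
h(y)\binom{1}{t(y)}=M^{-1}\binom{1}{y},\qquad y\in J,
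\end{equation}
so $h$ and $ht$ are affine as well. If $h$ is constant, we are in case (1).
Otherwise $h(y)=\kappa(y-b)$ with $\kappa\ne0$, and we can write
$h(y)t(y)=\kappa\,(a+d(y-b))$. This is case (2), with $a\neq0$ since $t$ is
injective.
\end{proof}

\subsection{Sharpness of the Classification}

\begin{proposition}\label{prop:converse}
Let $T(x,y)=(s(x),t(y))$ be bijective, and let $t$ and $h>0$ be as in (1) or (2)
of Theorem \ref{thm:main}. Then $(T,h)$ is monotonicity preserving. If $s$ and
$s^{-1}$ are Borel, then $\tau^{-1}$ maps all competitors on $I'\times J'$ to
competitors.
\end{proposition}

\begin{proof}
In both cases $h$ and $ht$ are affine and $t$ is not constant. Hence
\eqref{eq:Minv} holds for an invertible $M$, and by \eqref{eq:M} the functions
$\tilde h$ and $\tilde h\tilde t$ are affine. In particular, $\tau^{-1}$ preserves
finiteness of the mass and of the first moment in $y$.

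Two measures are competitors if and only if they have the same second marginal
and the same integrals of $1$ and of $y$ over $E\times\R$, for all Borel sets $E$.
The second marginal of $\tau^{-1}(\alpha')$ is determined by that of $\alpha'$.
Moreover, for $E\subseteq I$ and $k=0,1$,
\[\int_{E\times J}y^k\,d\tau^{-1}(\alpha')
=\int_{s(E)\times J'}\tilde h(y')\,\tilde t(y')^k\,d\alpha'.\]
The last integrand is affine in $y'$, so the integral is the same for all
competitors of $\alpha'$. For finitely supported measures these integrals are
finite sums and no measurability is needed.
\end{proof}

\begin{example}\label{ex:d}
Let $I=J=[1,2]$, $I'=J'=[3/2,2]$, and
\[T(x,y)=(1+1/x,\,1+1/y),\qquad h(y)=y.\]
Here $\tau$ is a bijection between the finite measures on the two rectangles. By
Proposition \ref{prop:converse}, $(T,h)$ is monotonicity preserving also in the
sense of \cite{HuSt}, and by Theorem \ref{thm:mart} it preserves martingale
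measures. But neither $h$ nor $ht=y+1$ is constant, whereas one of them is in
each case listed in \cite[Theorems 1.1 and 1.2]{HuSt}. So the constant $d$ cannot
be dropped.
\end{example}

\subsection{Transformations of Monotone Sets}

Theorem \ref{thm:main} remains true if its hypothesis is phrased in terms of
monotone sets. The `only if' part of the next result is
\cite[Proposition 4.9]{HuSt}.

\begin{proposition}
The pair $(T,h)$ is monotonicity preserving if and only if, for every
$c:I\times J\to\R$, the map $T$ sends $c$-monotone sets to $c'$-monotone sets.
\end{proposition}

\begin{proof}
For finitely supported $\alpha'$ we have
$\int c'\,d\alpha'=\int c\,d\tau^{-1}(\alpha')$, and $\tau^{-1}(\alpha')$ lives on
$\Xi$ when $\alpha'$ lives on $T(\Xi)$. Competitors of $\alpha'$ are finitely
supported as well, so the `only if' part follows.

For the other direction, let $c$ be one of the functions
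$\mathbf 1_{\{y=y_0\}}$, $\mathbf 1_{\{x=x_0\}}$, $y\mathbf 1_{\{x=x_0\}}$. Then
$I\times J$ is monotone for both $c$ and $-c$, so $I'\times J'$ is monotone for
both $c'$ and $-c'$. Hence $\int c\,d\tau^{-1}(m)=\int c'\,dm=0$ for every balanced
$m$ on $I'\times J'$. These are the conditions \eqref{eq:R} and \eqref{eq:C} for
$\tau^{-1}(m)$.
\end{proof}

\subsection{Transformations of Martingales}

\begin{proof}[Proof of Theorem \ref{thm:mart}]
For $x\in I\cap J$, the martingale measure $\delta_{(x,x)}$ is mapped to
$h(x)\delta_{(s(x),t(x))}$. So the condition $s(x)=t(x)$ is necessary.

Suppose that it holds, and let $\pi$ be a martingale measure on $I\times J$.
Almost every $x$ is the barycenter of the probability $\pi_x$ on the interval
$J$, and so lies in $I\cap J$. Since $h$ and $ht$ are affine, $\tau(\pi)$ has
finite mass and finite first moment in $y'$. As $s$ is injective, its conditional
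barycenter at $s(x)$ is
\[\frac{\int ht\,d\pi_x}{\int h\,d\pi_x}=\frac{h(x)t(x)}{h(x)}=s(x).\]
Thus $\tau(\pi)$ is a martingale measure. If $\pi$ is a probability with mean
$\bar y$, then the mass of $\tau(\pi)$ is $\int h\,d\pi=h(\bar y)$.
\end{proof}

\end{document}
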